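\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\N}{\mathcal{N}}

\title{Asymptotically Tight Bounds for Never-committing Schedulers\\ in the Serial-Parallel Decision Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Serial-Parallel Decision Problem of Kuszmaul and Westover~\cite{KW}, tasks arrive over time at a machine with $p$ processors. Each task has a serial implementation and a perfectly parallelizable one that takes more work, and the scheduler chooses between them so as to minimize the completion time. A Never-committing scheduler may abandon one implementation and start over with the other. Sheffield and Westover~\cite{SW} and Jeang and Podolskii~\cite{JP} determined the optimal competitive ratio of such schedulers to be $3/2$ in the massively parallel regime, where processors far outnumber tasks and serial work is free. For the problem itself, the best known upper bound was $2$, which is achievable with no restarts at all. Sheffield and Westover asked whether results for the massively parallel regime extend to the general problem.

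We show that in the Never-committing setting they do. For every $p\ge3$, with no restriction on the tasks or their number, the optimal deterministic competitive ratio lies between $\frac32-\frac1{2p}$ and $\frac32+\frac9{4p}$. The scheduler that is optimal in the massively parallel regime does not achieve this. Ours runs a task serially only once it is known to be short or a budget of lost capacity has been used up.
\end{abstract}

\section{Introduction}

A parallel program usually does more total work than the best serial program for the same task. A scheduler that has both programs therefore faces a tradeoff. Serial runs save work, but they take a long time and may leave processors idle. Parallel runs finish quickly, but they waste capacity that later tasks may need. Kuszmaul and Westover~\cite{KW} formalized the online version of this tradeoff as the Serial-Parallel Decision Problem (SPDP).

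Sharp results for SPDP have mostly come from a simplification. If the number $p$ of processors is much larger than the number of tasks, then a serial run uses a negligible share of the machine. SPDP then becomes the One-Fast-Many-Slow Decision Problem (OFMS) of Sheffield and Westover~\cite{SW}. The following bounds are known for the three models of commitment.

\begin{itemize}
\item \textbf{Instantly-committing schedulers} choose an implementation on arrival. The optimal ratio is $2$ in both OFMS and SPDP~\cite{KW,SW}.
\item \textbf{Eventually-committing schedulers} may postpone the choice but cannot revoke it. In OFMS the optimal ratio is $\varphi\approx1.618$~\cite{KW,JP}. The lower bound also applies to SPDP as $p\to\infty$.
\item \textbf{Never-committing schedulers} may revoke the choice and lose the progress made. In OFMS the optimal ratio is $3/2$~\cite{SW,JP}. In SPDP the best upper bound is the bound of $2$ inherited from the first model.
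\end{itemize}

OFMS removes one side of the tradeoff, because its serial tasks never compete for processors. Sheffield and Westover ask whether schedulers for OFMS can be carried over to the general problem~\cite[Question 3]{SW}.

\paragraph*{Results.}
We determine the optimal competitive ratio of deterministic Never-committing schedulers for the general SPDP up to an additive $O(1/p)$. Theorem~\ref{thm:upper} gives a $(\frac32+\frac9{4p})$-competitive scheduler, and Theorem~\ref{thm:lower} gives a lower bound of $\frac32-\frac1{2p}$. Thus the value $3/2$ survives when serial tasks can saturate the machine. Since $3/2<\varphi$, it follows that for all large $p$ restarts are strictly more powerful than delayed commitment. Kuszmaul and Westover conjectured this separation, and it was previously known only in OFMS~\cite{SW}.

We do not determine the exact ratio for any fixed $p$. Our upper bound improves on $2$ for $p\ge5$.

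\paragraph*{Techniques.}
The $3/2$-competitive OFMS scheduler of~\cite{SW} starts a task serially whenever the task would then finish within $3/2$ times the current optimum. This rule fails in SPDP. Take $p$ large, and release one task that needs time $1$ in either implementation. During $[0,1]$, release work-efficient tasks at a rate that just fills the machine, each of which would finish at time $3/2$ if run serially. The optimum is about $1$. The rule runs everything serially and uses only a fraction $\ln\frac{3}{3-2t}$ of the machine at time $t$, until the machine saturates. It therefore finishes at about $1+\frac3{2e}>1.55$.

Being reluctant to run tasks serially causes a different problem. Useful work then waits while the machine runs parallel implementations that later prove unnecessary. Our scheduler controls both losses with one budget, which counts lost capacity together with waiting work. It also commits to all undecided tasks as soon as one of them has waited too long. Two ideas come from~\cite{SW}: giving priority to the task with the latest serial finishing time, and dividing tasks into ``fake'' and ``actual'' ones in the analysis.

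The analysis bounds how far the scheduler falls behind an ideal machine. While the budget lasts, this lag obeys a differential inequality whose solution peaks at exactly half of the optimum. After the budget runs out the scheduler starts longer serial tasks, and most of our work goes into showing that these cannot raise the peak.

Our lower bound adapts the construction of Jeang and Podolskii~\cite{JP} to finite $p$. We also make the adversary adaptive, to cover schedulers that start a serial run speculatively and abandon it later.

\paragraph*{Other related works.}
Shmoys, Wein and Williamson~\cite{SWW} showed that batching handles unknown arrival times in makespan problems at the cost of a factor $2$. For sequential jobs on identical machines, the ratio $3/2$ is achievable without preemption~\cite{CV}, restarts improve on it~\cite{HKT}, and with preemption an online scheduler can be optimal~\cite{HL}. Johannes~\cite{Joh} studies jobs that need a prescribed number of processors. We run serial tasks by the classical longest-remaining-time rule with processor sharing~\cite{MC}.

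\paragraph{Outline.}
Section~\ref{sec:prelims} defines the problem. Section~\ref{sec:upper} describes the scheduler, establishes its basic properties, and analyzes it. Section~\ref{sec:lower} proves the lower bound.

\section{Preliminaries}\label{sec:prelims}

\subsection{The Problem}

There are $p$ identical processors. An instance, or Task Arrival Process (TAP), is a finite sequence of tasks $\tau_i=(\sigma_i,\pi_i,t_i)$ with $0<\sigma_i\le\pi_i$ and $t_i\ge0$. The scheduler learns of $\tau_i$ at time $t_i$. It must complete either the \emph{serial} implementation, which takes $\sigma_i$ units of processor time and uses at most one processor at once, or the \emph{parallel} implementation, which takes $\pi_i$ units and may use any number of processors. Tasks may be preempted and moved between processors. Time may be divided arbitrarily finely, so we describe schedules by the possibly fractional number of processors given to each task.

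A Never-committing scheduler runs one implementation of a task at a time. It may cancel that implementation at any time, losing all progress on it. As in~\cite{SW,JP}, the objective is the time at which the last task finishes, and $\OPT$ denotes its offline optimum.

\subsection{Notation}

We measure work so that the whole machine does one unit per unit of time, and we put
\[
w_i=\sigma_i/p,\qquad f_i=\pi_i/p,\qquad o_i=f_i-w_i,\qquad d_i=t_i+\sigma_i .
\]
We call $o_i$ the \emph{overhead} of $\tau_i$, and we regard the first $o_i$ units of a parallel run as overhead. Simultaneous arrivals are processed one at a time, and steps taken at the same time count as successive moments. We write $x^+=\max(x,0)$.

A schedule that finishes by time $D$ must run $\tau_i$ in parallel if $d_i>D$. So it spends at least $m_i(D)$ work on $\tau_i$, where $m_i(D)=w_i$ if $d_i\le D$ and $m_i(D)=f_i$ otherwise. Let $c(t)$ be the least $D$ such that
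\begin{equation}\label{eq:c}
x+\sum_{i:\ x\le t_i\le t}m_i(D)\le D\qquad\text{for every arrival time }x\le t .
\end{equation}
Then $c$ is nondecreasing, it can be computed online, $c(t)\ge t$ at arrival times, and $c(\infty)\le\OPT$.

\section{Never-committing scheduler}\label{sec:upper}

\subsection{A $(\frac32+\frac9{4p})$-Competitive Never-committing Scheduler}

Our scheduler $\N$ keeps every unfinished task in one of three states: \emph{serial}, \emph{committed} or \emph{pending}. Committed and pending tasks use the parallel implementation, and only pending tasks are ever cancelled. If $\tau_i$ becomes serial at time $x$, we call $x+\sigma_i$ its \emph{end}.

\paragraph{Algorithm $\N$:} At all times the machine is allocated as follows.
\begin{enumerate}
\item Serial tasks receive one processor each, in order of decreasing remaining work. Tied tasks share processors equally.
\item Any remaining capacity goes to committed tasks, in any order.
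\item If there are no committed tasks, the remaining capacity goes to the pending task with the largest $d_j$. A pending task becomes committed once it has received $o_j$ work.
\end{enumerate}
The scheduler keeps two counters $L$ and $H$, both initially $0$. The counter $L$ grows at the rate at which capacity is idle or is given to pending tasks. At time $t$, define
\begin{gather*}
B=L+(\text{remaining parallel work of all pending tasks}),\\
R(D)=\sum_{\substack{\text{switched tasks}\\ \text{with end }e>D}}\frac{(e-t)^+}{p},\qquad\qquad G(D)=B+R(D),
\end{gather*}
where switched tasks are defined in step (a) below. At every moment $H$ is raised, if necessary, to $\sup\{D: G(D)\ge 2D/3\}$. When $\tau_i$ arrives, $\N$ updates $c$ and does the following.
\begin{enumerate}
\item[(a)] Every pending $\tau_j$ with $d_j\le c$ is cancelled and becomes serial. We call it \emph{switched}.
\item[(b)] If $d_i\le\max(c,H)$, then $\tau_i$ becomes serial.
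\item[(c)] Otherwise, if $G(d_i)+f_i\ge 2d_i/3$, then $\tau_i$ becomes serial and $H$ is raised to $d_i$.
\item[(d)] Otherwise $\tau_i$ becomes pending.
\end{enumerate}
Finally, if some $\tau_j$ is still pending at time $t=t_j+d_j/2$, then $\N$ \emph{flushes}. All pending tasks become committed, their remaining overhead is added to $L$, and then $L$ is replaced by $\min(L,t)$.

\medskip
Informally, $G(D)$ is the part of the budget $2D/3$ that has been used, in case the optimum turns out to be $D$. The counter $H$ is the largest $D$ whose budget has run out.

\subsection{Initial Observations and Properties}

Note that $L\le t$ at all times, and that every pending task has $d_j>c$ once step (a) is done. A switch, a flush, or the commitment of a task never increases $G(D)$. So $G(D)$ grows only through idle capacity and through step (d).

\begin{lemma}\label{lem:delay}
If fewer than $p$ serial tasks are unfinished at some time, then each of them has had a full processor ever since it became serial.
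\end{lemma}
\begin{proof}
Suppose a serial task $\tau$ has less than a full processor at some time. Then more than $p$ serial tasks have at least as much remaining work as $\tau$. Rule 1 never reverses the order of remaining work, so none of these tasks finishes before $\tau$.
\end{proof}

\begin{lemma}\label{lem:safe}
Every serial task has end at most $\frac32c(\infty)$.
\end{lemma}
\begin{proof}
A task $\tau_j$ is switched by time $t_j+d_j/2$, so its end is at most $\frac32d_j\le\frac32c$. In particular, $R(D)>0$ implies $D<\frac32c$.

Next we show that $B\le c$ whenever some task is pending. Fix the current value of $c$. Consider the maximal interval, ending now, throughout which some task with $d_k>c$ was pending. It starts at an arrival time $x$, when $L\le x$. During this interval no capacity is idle and no flush occurs, and the only pending tasks that receive work have $d_k>c$. These tasks, and all currently pending tasks, arrived at or after $x$. Hence $B\le x+\sum_{t_k\ge x,\,d_k>c}f_k\le c$ by \eqref{eq:c}. Treating $\tau_i$ as pending, the same argument gives $B+f_i\le c$ in step (c).

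If no task is pending, then $B=L\le t$. So $G(D)\ge2D/3$ implies $D\le\frac32\max(c,t)$, and step (c) applies only when $d_i\le\frac32c$. Thus $H\le\frac32c$ at arrival times, and the lemma follows.
\end{proof}

Let $W(t)$ be the total remaining work of the current implementations of all tasks.

\begin{lemma}\label{lem:flush}
If $\N$ flushes at time $t$, then $W(t)\le\min(t,c(t)/2)$.
\end{lemma}
\begin{proof}
Let $\tau_j$ cause the flush, and let $c=c(t)<d_j$. Let $x$ be the time of the previous flush, or $0$ if there is none. By induction $W(x)\le x$.

Call work \emph{wasted} if it is given to a pending task with $d_k\le c$. Apart from wasted work, each task $\tau_k$ that arrives after $x$ accounts for at most $m_k(c)$ work, done or remaining. By \eqref{eq:c} these amounts sum to at most $c-x$. While $\tau_j$ is pending, no capacity is idle or wasted. So the idle and wasted capacity in $[x,t]$ is at most $t_j-x$. Therefore
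\[
(t-x)+W(t)\le W(x)+(c-x)+(t_j-x),
\]
which gives $W(t)\le c-d_j/2<c/2<d_j/2\le t$.
\end{proof}

\subsection{Analysis}

\begin{theorem}\label{thm:upper}
For every $p$, the scheduler $\N$ is $(\frac32+\frac9{4p})$-competitive.
\end{theorem}

Fix a TAP and scale time so that $c(\infty)=1\le\OPT$. Call $\tau_i$ \emph{fake} if $d_i\le1$ and \emph{actual} otherwise. Actual tasks are never switched, and no fake task is pending after the last arrival. From now on $R$ and $G$ denote $R(1)$ and $G(1)$, viewed as functions of time.

We compare $\N$ with a \emph{reference machine} of unit speed, which receives $m_i(1)$ work at time $t_i$ and works whenever it can. Let $\beta(t)$ be its backlog. By \eqref{eq:c}, $t+\beta(t)\le1$ for all $t\le1$.

We also idealize the serial tasks. The \emph{trimmed end} of an actual serial task is $\max(t_i,d_i-\frac9{4p})$, and that of a fake serial task is just its end. In the \emph{ideal run}, each serial task has a full processor from the time it becomes serial until its trimmed end. Define
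\begin{itemize}
\item $U(t)$ and $S(t)$: the work done and the work remaining in the ideal run;
\item $Q(t)$ and $Y(t)$: the total $w_i$ and the total remaining overhead of the pending fake tasks;
\item the \emph{lag} $z=S+Q-\beta$, and the \emph{credit} $\Gamma(t)=t-U(t)-z(t)$.
\end{itemize}
The credit starts at $0$ and never decreases. It grows at rate $1$ while the reference machine is idle. It jumps by $f_i$ when an actual task becomes pending, by at least $o_i$ when an actual task becomes serial, and by $w_i$ when a fake task becomes committed. Nothing else changes it. In particular $z(t)\le t$, and $z$ jumps only downwards.

Our first lemma ties the lag to the budget and to the completion time.

\begin{lemma}\label{lem:reduce}
At all times $z\le W-\beta$ and $W-\beta+Q+R\le G$. If $z(t)\le\frac12$ for all $t<1$, then $\N$ finishes by time $\frac32+\frac9{4p}$.
\end{lemma}
\begin{proof}
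Let $Z=W-Y-\beta$, so that $Z\ge z$. Arrivals and switches do not increase $Z$. It grows in only two ways. First, it grows continuously, at most as fast as $L$, when capacity is idle or is given to a pending fake task. Second, it jumps by $Y$ at a flush, to a value at most $\min(t,\frac12)$ by Lemma~\ref{lem:flush}. Hence $Z\le L$. Since $B\ge L+Y+Q$, the stated inequalities follow.

When $Z$ grows continuously, there are no committed tasks and no pending actual tasks, and fewer than $p$ serial tasks are unfinished. By Lemma~\ref{lem:delay}, $Z$ then exceeds $z$ only by the trimmed work, which is less than $\frac9{4p}$. So $W(1)=Z(1)\le\frac12+\frac9{4p}$. If no capacity is idle from time $1$ until $\N$ finishes, we are done. Otherwise, at a time with idle capacity, only undelayed serial tasks remain. They finish by time $\frac32$, by Lemma~\ref{lem:safe}.
\end{proof}

It remains to show that $z\le\frac12$, and all times below are less than $1$. The lag can grow only if new work keeps the reference machine busy. The next lemma says that such work makes progress in the ideal run. For a time $u$ and a number $E\ge1$, let
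\[
P(r)=\int_0^{r^+}\frac{y}{E-u+y}\,dy,\qquad \psi(n)=e^{-n}-1+n .
\]
Put $\Lambda'=E-u+r$. For $r\ge0$ we have $P(r)=r-(\Lambda'-r)\ln\frac{\Lambda'}{\Lambda'-r}\ge r^2/(2\Lambda')$. Maximizing over $r$ with $\Lambda'$ fixed gives
\begin{equation}\label{eq:psi}
nr-P(r)\le\Lambda'\psi(n)\qquad\text{whenever } n\ge0\text{ and }\Lambda'\ge0 .
\end{equation}

\begin{lemma}\label{lem:project}
Suppose that no fake task becomes pending in $(t,u]$, and that all tasks that become serial on arrival in $(t,u]$ have trimmed end at most $E$. Let $V$ be the ideal work done during $(t,u]$ on tasks that were serial at time $t$. Then for $\Delta=u-t$ and all $0\le g\le\Gamma(u)-\Gamma(t)$,
\[
z(u)\le z(t)+\Delta-g-V-P(\Delta-\beta(t)-g).
\]
\end{lemma}
\begin{proof}
The right side is nonincreasing in $g$, so assume $g=\Gamma(u)-\Gamma(t)$. Then $z(u)=z(t)+\Delta-g-(U(u)-U(t))$. Let $r=\Delta-\beta(t)-g$ and $0\le y\le r$. During $(t,u-y]$ the reference machine spends time at most $\beta(t)$ on earlier tasks. It spends time at most $g$ idle, or on new work other than the ideal work of serial tasks. So the serial tasks that arrive in $(t,u-y]$ have ideal work at least $r-y$. By time $u$, each of them has done at least a fraction $y/(E-u+y)$ of its ideal work. Integrating by parts, the new serial tasks contribute at least $P(r)$ to $U(u)-U(t)$.
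\end{proof}

Let $t_1$ be the last moment at which $H\le1$. (If $H\le1$ up to time $1$, then Lemma~\ref{lem:open} alone completes the proof.) Up to $t_1$ we have $G\le\frac23$, and every serial task not counted in $R$ has end at most $1$. A fake task becomes pending only if $G<\frac23$ afterwards, so such a step cannot raise $H$ above $1$. By step (b), no fake task becomes pending after $t_1$.

\begin{lemma}\label{lem:open}
For all $t\le t_1$ and $\theta\in[0,1]$ we have $z(t)+\theta(1-t)\le\frac16+\frac13e^\theta$. In particular $z(t)\le\frac12$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:reduce}, $z+Q+R\le\frac23$. So the serial tasks that end by time $1$ have remaining ideal work $S-R\ge z-Q-R\ge2z-\frac23$. Each of them has remaining length at most $1-t$. Hence
\[
z'\le 1-U'\le 1-\frac{2z-2/3}{1-t}.
\]
The function $\frac12-\frac32\big((\frac23-t)^+\big)^2$ equals $\frac13$ at $t=\frac13$. It satisfies this inequality with equality on $[\frac13,\frac23]$, and it satisfies the reverse inequality afterwards. Since $z(\frac13)\le\frac13$, this function bounds $z$ for $t\ge\frac13$. For such $t$,
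\[
z(t)+\theta(1-t)\le\tfrac12+\tfrac\theta3+\tfrac{\theta^2}6\le\tfrac16+\tfrac13e^\theta .
\]
For $t<\frac13$ we have $z(t)+\theta(1-t)\le\frac13+\frac{2\theta}3$, which is the value of the same bound at $t=\frac13$.
\end{proof}

After $t_1$, tasks that become serial on arrival may end later than time $1$. The next lemma charges this to the credit.

\begin{lemma}\label{lem:ends}
Let $\kappa\ge\frac23-\Gamma(t_1)$, and suppose that $G\le\kappa+\Gamma$ throughout $[t_1,u]$. Then every task that becomes serial on arrival by time $u$ has trimmed end at most $\frac32\min(1,\kappa+\Gamma(u))$.
\end{lemma}
\begin{proof}
Let $E=\frac32(\kappa+\Gamma(u))\ge1$. The statement is clear for fake tasks. The counter $H$ is raised above $1$ either to a value at most $\frac32G$, or in step (c) to $d_i\le\frac32(G+o_i+w_i)$. In the second case $\Gamma$ jumps by at least $o_i$, and $w_i\le\frac3{2p}$ by Lemma~\ref{lem:safe}. So $H\le E+\frac9{4p}$ up to time $u$. Every actual serial task has $d_i\le H$, and also $d_i\le\frac32$ by Lemma~\ref{lem:safe}.
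\end{proof}

Let $t_2$ be the first moment, at or after $t_1$, at which no fake task is pending. The flush rule gives $t_2\le t_1+\frac12$. No capacity is idle between $t_1$ and $t_2$. So on $[t_1,t_2]$ the quantity $G$ grows only when an actual task becomes pending, and $W-\beta$ does not grow at all. Let $Q_1=Q(t_1)+R(t_1)$. By Lemma~\ref{lem:reduce}, on $[t_1,t_2]$ we have
\begin{equation}\label{eq:middle}
G\le\tfrac23+\Gamma-\Gamma(t_1),\qquad z\le\tfrac23-Q_1,\qquad R\le Q_1 .
\end{equation}

\begin{lemma}\label{lem:pending}
Let $u\in[t_1,t_2]$ satisfy $z(u)\ge\frac49$. Put $\eta=(\frac12-z(u))^+$, $g=\min(\frac13,\Gamma(u)-\Gamma(t_1))$ and $E=1+\frac32g$. Then $z(u)\le\frac12$ and
\[
E-u\le\min(0.37+10\eta,\ 0.433+4\eta).
\]
\end{lemma}
\begin{proof}
Let $\hat Q=\frac16+\eta$. By \eqref{eq:middle}, $\hat Q\ge Q_1$. We show that
\begin{equation}\label{eq:target}
z(u)+\theta(E-u)\le\hat Q+\tfrac13e^\theta\qquad\text{for all }\theta\in[0,\tfrac12].
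\end{equation}
Taking $\theta=0$ rules out $z(u)>\frac12$. Taking $\theta=\frac15$ and $\theta=\frac12$ then gives the two bounds on $E-u$.

Define
\[
a=1-t_1,\quad \omega=\frac{S(t_1)-R(t_1)}a,\quad b=a-\beta(t_1)-(\hat Q-Q_1),\quad r=u-(1-b)-g .
\]
Then $z(t_1)=\hat Q+\omega a-(a-b)$ and $E-u=b+\frac g2-r$. Since $t_1\le u\le t_1+\frac12$ and $b\le a$, we have $b-a-g\le r\le\frac12-g$. By \eqref{eq:middle} and Lemma~\ref{lem:ends}, we may apply Lemma~\ref{lem:project} from time $t_1$ with this $E$ and with $V\ge\omega(u-t_1)$. As $P$ is nondecreasing, this gives
\begin{equation}\label{eq:star}
z(u)\le\hat Q+\omega(b-g)+(1-\omega)r-P(r).
\end{equation}

\paragraph{Case 1 ($\omega+\theta\ge1$):}
Add $\theta(b+\frac g2-r)$ to \eqref{eq:star} and drop $P(r)$. The result is nonincreasing in $r$. At $r=b-a-g$ it equals $z(t_1)+\theta a-g(1-\frac32\theta)$. So \eqref{eq:target} follows from Lemma~\ref{lem:open}.

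\paragraph{Case 2 ($\omega+\theta<1$):}
Here $b>0$, since otherwise $r\le0$ and \eqref{eq:star} gives $z(u)\le\hat Q<\frac49$. Apply \eqref{eq:psi} with $n=1-\omega-\theta$ and $\Lambda'=b+\frac g2$. This gives
\[
z(u)+\theta(E-u)\le\hat Q+(b+\tfrac g2)e^{\omega+\theta-1}-\tfrac32\omega g\le\hat Q+e^{\theta-1}\big(be^\omega+\mu g\big),
\qquad \mu=\tfrac12e^\omega-\tfrac32\sqrt e\,\omega .
\]
It suffices to show that $be^\omega+\mu g\le e/3$. Lemma~\ref{lem:open} at time $t_1$, with parameter $1-\omega$, says that $\hat Q+b\le\frac16+\frac13e^{1-\omega}$. So $be^\omega\le e/3$, and we may assume $\mu>0$. By convexity, $\mu\le0$ for $\omega\in[0.27,1]$, and $\mu\le\frac12-1.89\omega$ for $\omega\in[0,0.27]$. Hence $\omega<0.265$.

Since $t_1+\beta(t_1)\ge S(t_1)+Q(t_1)$, we have $1-b\ge\hat Q+\omega a\ge\hat Q+\omega b$. That is,
\[
b\le\frac{5/6-\eta}{1+\omega}.
\]
Also $z(u)-\hat Q\ge\frac13-2\eta\ge\frac29$, so \eqref{eq:star} gives $r\ge\frac29-\frac56\omega>0$. As $\Lambda'\le1$,
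\[
P(r)\ge\tfrac12r^2\ge\tfrac29r-\tfrac2{81}\ge\tfrac2{81}-\tfrac5{27}\omega .
\]
Now substitute $r\le\frac12-g$ in the term $(1-\omega)r$ of \eqref{eq:star}. We obtain
\[
g\le\tfrac16+2\eta+\omega(b-\tfrac12)-P(r)\le0.142+2\eta+0.52\omega .
\]
Finally, $e^\omega\le(1+\omega)(1+\omega^2/2)$, and therefore
\[
be^\omega+\mu g\le(\tfrac56-\eta)(1+\tfrac12\omega^2)+(\tfrac12-1.89\omega)(0.142+2\eta+0.52\omega).
\]
When the right side is expanded, every nonconstant term has a negative coefficient. So it is at most $\frac56+0.071<0.905<e/3$.
\end{proof}

After $t_2$ capacity may be idle, and this increases $G$. The last lemma bounds the increase.

\begin{lemma}\label{lem:idle}
Let $t_2\le t\le x$. If no capacity is idle in $[t,x]$, then $G(x)\le G(t)+\Gamma(x)-\Gamma(t)$. Otherwise there is a time $y\in[t,x]$ such that both
\begin{align}
G(x)&\le G(t)+\Gamma(x)-\Gamma(t)+z(y)-z(t)+R(y)-R(t),\label{eq:rel}\\
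G(x)&\le z(y)+R(y)+\Gamma(x).\label{eq:abs}
\end{align}
\end{lemma}
\begin{proof}
Without idle capacity, $G$ grows only when an actual task becomes pending, and then $\Gamma$ grows by the same amount. This proves the first statement.

Otherwise let $y$ be the last moment in $[t,x]$ with idle capacity. By the first statement, it suffices to prove \eqref{eq:rel} and \eqref{eq:abs} for $x=y$. At $y$ only undelayed serial tasks remain. So in any interval that ends at $y$, the scheduler does at least as much serial work as the ideal run. The idle capacity plus the parallel work in such an interval is therefore at most the increase of $z+\Gamma$ over it.

In $[t,y]$, the quantity $B$ grows by at most the idle capacity plus the work $f_i$ of the tasks that become pending. These tasks are actual, so they are run in full by $y$. This gives \eqref{eq:rel}. Likewise $B(y)=L(y)$ is at most the idle capacity plus the parallel work in $[0,y]$. This gives \eqref{eq:abs}.
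\end{proof}

\begin{theorem*}[Restatement of Theorem~\ref{thm:upper}]
For every $p$, the scheduler $\N$ is $(\frac32+\frac9{4p})$-competitive.
\end{theorem*}

\begin{proof}
By Lemmas~\ref{lem:reduce}, \ref{lem:open} and \ref{lem:pending}, it remains to show that $z\le\frac12$ after $t_2$. Suppose not. Then for some $\xi>0$ there is a first time $u\in(t_2,1)$ with $z(u)=\frac12+\xi$.

We choose a time $t$ from which to apply Lemma~\ref{lem:project}. By \eqref{eq:middle}, $z+R\le\frac23$ at $t_2$.
\begin{itemize}
\item If $z(t_2)\ge\frac49$, let $t=t_2$ and $\kappa=\frac23-\Gamma(t_1)$.
\item Otherwise let $t$ be the first time in $[t_2,u]$ at which $z=\frac49$ or $z+R=\frac23$, and let $\kappa=\frac23$.
\end{itemize}
In both cases $G\le\kappa+\Gamma$ throughout $[t_1,t]$, by \eqref{eq:middle} and Lemma~\ref{lem:idle}. Below, $z$, $R$ and $\beta$ without arguments denote the values at $t$. Let $\eta=\frac12-z$. Then $R\le\frac16+\eta$, with equality if $\eta>\frac1{18}$. Since $R\le Q_1\le\frac23$, we have $0\le\eta\le\frac12$.

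Call $\Lambda$ \emph{admissible} if $t+\Lambda\ge\frac32\min(1,\kappa+\Gamma(t))$. By Lemma~\ref{lem:ends}, every serial task not counted in $R$ then has remaining ideal length at most $\Lambda$, and $\Lambda\ge1-t$. Call $q\ge0$ \emph{admissible} if at least $qp$ tasks are counted in $R$. These tasks are fake and end by time $\frac32$, so their remaining lengths are at most $\min(1,\frac32-t)$. Using $\Gamma(t)\le t-z$, we see that
\begin{equation}\label{eq:adm}
\Lambda=\frac{1+3\eta+h}2\quad\text{and}\quad q=\frac R{1-h}\quad\text{are admissible, where } h=\big(\min(t-\tfrac12,\ \tfrac13-\eta)\big)^+ .
\end{equation}
If $\eta<\frac1{18}$, then $t=t_2$, and by Lemma~\ref{lem:pending} the values $\Lambda=0.37+10\eta$ and $\Lambda=0.433+4\eta$ are admissible too.

Fix admissible $\Lambda$ and $q$, and put
\[
\beta_0=(R-z)^+,\qquad n=1-q-\frac{(z-R)^+}\Lambda .
\]
The serial tasks not counted in $R$ have remaining ideal work $z+\beta-R=(z-R)^++(\beta-\beta_0)\ge0$. In particular $\beta\ge\beta_0$. So for $x\in[t,u]$, the ideal work done during $(t,x]$ on tasks that were serial at $t$ is at least
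\begin{equation}\label{eq:V}
\Big(1-n+\frac{\beta-\beta_0}{\Lambda}\Big)(x-t).
\end{equation}
Hence $z(x)-z\le n(x-t)$, and so $n>0$. We also have $z(x)-z\le\eta+\xi$ and $R(x)\le R-q(x-t)$. Therefore
\[
z(x)-z+R(x)-R\le\gamma,\qquad\text{where }\gamma=(\eta+\xi)\,(1-q/n)^+ .
\]
By Lemma~\ref{lem:idle}, $G\le\kappa+\gamma+\Gamma$ throughout $[t_1,u]$. Let $g=\Gamma(u)-\Gamma(t)$ and $\Delta=u-t$. By Lemma~\ref{lem:ends}, we may apply Lemma~\ref{lem:project} with $E=t+\Lambda+\frac32(\gamma+g)$.

For arguments up to $\Delta$, the slope of $P$ is at most $\Delta/\Lambda$. So the last term of \eqref{eq:V} pays for replacing $\beta$ by $\beta_0$ inside $P$. With $r=\Delta-\beta_0-g$ we get
\[
z(u)\le z+n\Delta-g-P(r)=z+n\beta_0-(1-n)g+nr-P(r).
\]
Apply \eqref{eq:psi} with $\Lambda'=\Lambda-\beta_0+\frac g2+\frac32\gamma$, which is nonnegative because $\Lambda\ge1-t\ge\beta$. In both cases below we have $n\le\frac79$. Then $\psi(n)/2\le1-n$, so the terms containing $g$ can be dropped:
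\begin{equation}\label{eq:final}
z(u)\le z+n\beta_0+\big(\Lambda-\beta_0+\tfrac32\gamma\big)\psi(n).
\end{equation}
We show that the right side is at most $\frac12+\frac32\xi\psi(n)$. This contradicts $z(u)=\frac12+\xi$, because $\psi(n)<\frac23$.

\paragraph{Case 1 ($\eta\le\frac16$):}
Here $z\ge R$, so $\beta_0=0$. We use the following calculation.

\begin{claim}\label{clm:table}
There are admissible $\Lambda\le1$ and $q\ge R$ such that $\Lambda n^2\le2\eta$, and such that $\Lambda\ge\frac{81}8\eta$ if $\eta\le\frac1{18}$.
\end{claim}

\begin{proof}
For $\eta<\frac1{25}$ take $h=0$ and $q=R$. Take $\Lambda=0.37+10\eta$ if $\eta\le\frac1{100}$, and $\Lambda=0.433+4\eta$ otherwise. For $\eta\ge\frac1{25}$ use \eqref{eq:adm}. If $\frac1{25}\le\eta<\frac1{18}$, we first lower $h$ to $\min(h,5\eta-0.134)$. This preserves admissibility, because $h=5\eta-0.134$ corresponds to $\Lambda=0.433+4\eta$. The lower bound on $\Lambda$ holds for each of these choices.

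We always have $\Lambda\le1-h$, so $n$ is largest when $R=\frac16+\eta$. Thus
\[
\Lambda n\le A:=\Lambda-\frac{\Lambda(\frac16+\eta)}{1-h}-\frac13+2\eta ,
\]
and we must show that $A\le\sqrt{2\eta\Lambda}$. The first two choices of $\Lambda$ give the first two bounds in the table below. For $\eta\ge\frac1{25}$,
\[
A=\Big(\frac1{12}+\frac{11}4\eta-\frac32\eta^2\Big)+\frac h2-\frac{k(\eta)h}{1-h},\qquad k(\eta)=\Big(\frac16+\eta\Big)\Big(1+\frac32\eta\Big).
\]
On each range of $\eta$, bound the bracket by its tangent at the right endpoint. If $k(\eta)\ge k$ and $\lambda<\frac12$, the AM--GM inequality bounds the other two terms by $\lambda h+(\sqrt{1/2-\lambda}-\sqrt k)^2$. The last four rows use, in order,
\[
(k,\lambda)=(0.219,\,0.17),\quad(0.2407,\,0.1),\quad(0.2812,\,0.12),\quad(0.346,\,0.154).
\]
In each row the bound on $A$ is affine, the function $\sqrt{2\eta\Lambda}$ is concave, and the domain is a segment or a quadrilateral. So it suffices to compare the two at the vertices. In the last four rows the vertices are listed in the order (left, $h=0$), (left, $h$ maximal), (right, $h=0$), (right, $h$ maximal). The maximal $h$ is $5\eta-0.134$ in the third row, and $\frac13-\eta$ in the rows after it.
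\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l|l}
$\eta$ & bound on $A$ & bound at the vertices, at most & $\sqrt{2\eta\Lambda}$ there, at least\\\hline
$[0,\frac1{100}]$ & $-0.025+10.34\eta$ & $0,\ .0784$ & $0,\ .0969$\\
$[\frac1{100},\frac1{25}]$ & $0.0339+4.581\eta$ & $.0798,\ .2172$ & $.0972,\ .2178$\\
$[\frac1{25},\frac1{18})$ & $0.0994+2.584\eta+0.17h$ & $.2028,\ .2140,\ .2430,\ .2674$ & $.2116,\ .2178,\ .2545,\ .2698$\\
$[\frac1{18},\frac1{12}]$ & $0.1139+2.5\eta+0.1h$ & $.2528,\ .2806,\ .3223,\ .3473$ & $.2545,\ .2832,\ .3227,\ .3535$\\
$[\frac1{12},\frac18]$ & $0.1142+2.375\eta+0.12h$ & $.3122,\ .3422,\ .4111,\ .4361$ & $.3227,\ .3535,\ .4145,\ .4448$\\
$[\frac18,\frac16]$ & $0.125+2.25\eta+0.154h$ & $.4063,\ .4384,\ .5,\ .5257$ & $.4145,\ .4448,\ .5,\ .5270$
\end{tabular}
\end{center}
\end{proof}

Take $\Lambda$ and $q$ from Claim~\ref{clm:table}. If $\eta\le\frac1{18}$, the claim gives $n\le\frac49$. Otherwise $z+R=\frac23$ and $q\ge R\ge\frac29$, so $n\le\frac79$ and $n-q\le1-2R-(z-R)=\frac13$. Either way $n\le\frac79$ and $n-q\le\frac49$. For $n\in[0,1]$ we have
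\[
\psi(n)\le\frac{n^2}2-\frac{n^3}6+\frac{n^4}{24}\le\frac{n^2}{2+\frac23n}.
\]
Therefore
\[
\Big(\Lambda+\tfrac32\eta\,(1-q/n)^+\Big)\psi(n)\le\frac{\Lambda n^2+\frac32\eta\, n\,(n-q)^+}{2+\frac23n}\le\frac{2\eta+\frac23\eta n}{2+\frac23n}=\eta .
\]
So the right side of \eqref{eq:final} is at most $\frac12+\frac32\xi\psi(n)$.

\paragraph{Case 2 ($\eta>\frac16$):}
Write $\eta=\frac16+y$, so that $z=\frac13-y$, $R=\frac13+y$ and $\beta_0=2y$. Take $\Lambda$ and $h$ from \eqref{eq:adm}, and take $q=\frac13+y+\frac h3\le\frac R{1-h}$. Then $n=1-q\in[\frac13,\frac23]$. By convexity, $\psi(n)\le0.181-0.39(y+\frac h3)$. Since $q\ge\frac16+\eta$,
\[
\eta\,(1-q/n)^+\le\frac{\eta\,(\frac23-2\eta)^+}{\frac56-\eta}\le0.085 ,
\]
where the last step holds because $2\eta^2-(\frac23+0.085)\eta+\frac56\cdot0.085$ has negative discriminant. So the right side of \eqref{eq:final} is at most
\[
\tfrac13+\tfrac y3-2y^2+\big(0.878-\tfrac y2+\tfrac h2\big)\big(0.181-0.39y-0.13h\big)+\tfrac32\xi\psi(n).
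\]
In the polynomial in $y$ and $h$, every nonconstant term has a negative coefficient, and the constant term is less than $0.493$. This completes the proof.
\end{proof}

\section{Lower bound}\label{sec:lower}

The TAP below follows Jeang and Podolskii~\cite{JP}. It consists of one large task, a stream of small tasks at rate $2/3$, and one final task. We call a task with $\sigma_i=\pi_i$ a \emph{filler}. A filler takes the same work in either implementation.

\begin{theorem}\label{thm:lower}
For $p\ge3$, no deterministic Never-committing scheduler has competitive ratio less than $\frac32-\frac1{2p}$.
\end{theorem}

\begin{proof}
Fix a scheduler and a large integer $N$, and let $\delta=\frac3{4N}$. At time $0$ the adversary releases $\tau_0$ with $\sigma_0=\frac32$ and $\pi_0=p$, so $f_0=1$. Say that a serial run of $\tau_0$ is \emph{active} from its start until it is cancelled. At each time $j\delta$ with $1\le j<N$, the adversary releases a filler of work $\frac23\delta$, unless a serial run is active.

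Suppose that a serial run starts at some time $y\le\frac34$ and is never cancelled. Then the scheduler finishes no earlier than $y+\frac32$. The fillers have total work at most $\frac23y$, so running everything in parallel finishes by time $1+\frac23y$. The ratio is at least $\frac32$.

Otherwise, let $x\ge\frac34$ be the first moment at which no serial run is active. If $x<\frac32$, the adversary immediately releases a last filler of work $(1-\frac1p)(\frac32-x)$. We have $\OPT\le\frac32$: run $\tau_0$ on one processor and the fillers on the rest, which keep up with the stream because $1-\frac1p\ge\frac23$.

If the scheduler completes $\tau_0$ serially, then it finishes no earlier than $x+\frac32\ge\frac94$. So suppose it completes $\tau_0$ in parallel. Let $y\le x$ be the last time up to $x$ at which it cancelled a serial run, with $y=0$ if there is none. After $y$ it must do all of the parallel work of $\tau_0$ and all fillers released after $y$. If $x>\frac34$, then $y=x$, and it finishes no earlier than $x+1+(1-\frac1p)(\frac32-x)^+\ge\frac94$. If $x=\frac34$, it finishes no earlier than
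\[
y+1+\Big(\tfrac23\big(\tfrac34-y\big)-2\delta\Big)+\tfrac34\big(1-\tfrac1p\big)\ge\frac94-\frac3{4p}-2\delta .
\]
Dividing by $\frac32$ and letting $N\to\infty$ proves the theorem.
\end{proof}

\end{document}
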